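\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[left=2.2cm,right=2.2cm,top=3cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\sl{\mathfrak{sl}}
\def\cP{\mathcal{P}}
\def\cO{\mathcal{O}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\flip}{flip}

\begin{document}

\title[A short proof of the large color expansion for $\sl_3$]{A short proof of the large color expansion for $\sl_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gruen and San Mart\'in Su\'arez constructed the series $F_K^{\sl_3}$ of a positive braid knot from a closed formula for a large color $R$-matrix. We give a short proof of their theorem that does not use such a formula. We move the quantum trace to a Verma module, where the braiding is described by a one-line identity. This identity gives integrality and the whole Melvin--Morton--Rozansky expansion, including its Alexander denominators.
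\end{abstract}
\maketitle

\section{Introduction}

The $q$-series $\hat Z$ of Gukov, Pei, Putrov and Vafa \cite{GPPV} were proposed as a route to categorifying quantum invariants of $3$-manifolds. Their counterpart for a knot complement is the series $F_K(x,q)$ of Gukov and Manolescu \cite{GM}, which is expected to resum the Melvin--Morton--Rozansky expansion of the colored Jones polynomial \cite{MM,BNG,Roz}. Park constructed it for positive braid knots as a quantum trace over Verma modules of $U_q(\sl_2)$ \cite{ParkR}. He also predicted an analogue in higher rank, with one variable for each simple root \cite{ParkH}.

Gruen \cite{Gr} treated the symmetric representations of $\sl_N$. Gruen and San Mart\'in Su\'arez \cite{GS} then obtained the full series for $\sl_3$ by coloring the braid with a tensor product $V_x^1\otimes V_y^2$ of two of Gruen's modules. The purpose of this paper is to give a simpler proof of their theorem. We write $J_{n,m}(K;q)$ for the quantum $\sl_3$ invariant of highest weight $(n,m)$, with framing zero and value $1$ on the unknot.

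\begin{theorem}[{\cite[Theorem 1.1]{GS}}]\label{thm:main}
Let $\beta$ be a positive braid whose closure is a knot $K$. The reduced quantum trace $\widetilde{\mathrm{Tr}}^q_{V_x^1\otimes V_y^2}(\beta)$ converges to a series
\[
F_K^{\sl_3}(x,y,q)\in\Z[q^{\pm1}][[x^{-1},y^{-1}]]
\]
that depends only on $K$. There are $P_j(K;x,y)\in\Q[x^{\pm1},y^{\pm1}]$, with $P_0=1$, such that
\begin{equation}\label{eq:MMR}
F_K^{\sl_3}(x,y,e^h)=\sum_{j\ge0}\frac{P_j(K;x,y)}{\big(\Delta_K(x)\Delta_K(y)\Delta_K((xy)^{-1})\big)^{2j+1}}\frac{h^j}{j!}
\end{equation}
in $\Q[[x^{-1},y^{-1},h]]$. The right side is the perturbative expansion of the quantum invariant: for all integers $n,m\ge0$, setting $x=e^{nh}$ and $y=e^{mh}$ in it gives $J_{n,m}(K;e^h)\in\Q[[h]]$. In particular,
\begin{equation}\label{eq:limit}
\lim_{q\to1}F_K^{\sl_3}(x,y,q)=\frac{1}{\Delta_K(x)\Delta_K(y)\Delta_K((xy)^{-1})}.
\end{equation}
\end{theorem}

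The statement in \cite{GS} has $q=e^{h/2}$, which only rescales the $P_j$. It also displays the series in positive powers of $x$ and $y$, and we derive that form in Remark \ref{rem:weyl}.\footnote{The exponents in that display are shifted by $\frac12$. The shift does not occur for the reduced invariant, as \eqref{eq:limit} and the examples in \cite{GS} show.}

The proof in \cite{GS} rests on a formula for the $R$-matrix of $V_x^1\otimes V_y^2$ as a sum over eleven indices. Three lemmas follow the exponents of $x$ and $y$ through the state sum, partly by reference to \cite{Gr}. The expansion \eqref{eq:MMR} is then inferred from the specializations $x=q^n$, $y=q^m$. This last step needs an argument, because a series in $x^{-1},y^{-1}$ cannot in general be evaluated at these points. For $\sl_2$ such an argument comes from Rozansky's analysis of the explicit $R$-matrix \cite{Roz}. In higher rank, the existence of an expansion with Alexander denominators follows from the rationality of the Kontsevich integral \cite{RozK,Kr}. Its leading term is due to Bar-Natan and Garoufalidis \cite{BNG}, and Nagasaka \cite{Na} recently derived that term from a state sum. We use none of these results.

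We need only the triangular shape of the $R$-matrix, which already gives convergence. Because $K$ is a knot, the trace can be computed on the Verma module. There the braiding $S$ is determined by
\[
S\big(r(f)\,(1\otimes u)\big)=\xi^{\deg u}\,r(f)\,(u\otimes 1),
\]
where $r$ is the coproduct of the negative part of the quantum group and $\xi^{\deg u}$ is a monomial in $x^{-1},y^{-1}$. This identity gives integrality. A commutator then shows that the coefficient of $h^j$ in $S$ is a change of variables composed with a differential operator of order at most $2j$. Cyclicity of the trace turns the order $2j$ into the exponent $2j+1$ of \eqref{eq:MMR}.

Several ingredients have earlier sources. Grading the trace and treating the $R$-matrix as a perturbation of the Burau representation are Rozansky's ideas \cite{Roz}. The counting in Lemma \ref{lem:conv} is a variant of Park's \cite{ParkR}. Lemma \ref{lem:color} extends the observation of \cite{GS} that the open strand of a knot selects one irreducible component. The operator $S$ is the $R$-matrix that Garoufalidis and Kashaev \cite{GK} attach to a Nichols algebra with a scaling automorphism, and the integral form we use is that of De Concini and Kac \cite{DK}. What we add is the derivation of the expansion from the identity above, in Lemmas \ref{lem:order} and \ref{lem:trace}.

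\subsection*{Paper outline}

Section \ref{sec:pre} recalls the standard facts we use and shows that the trace depends only on the highest weight. Section \ref{sec:R} proves Theorem \ref{thm:main}. Section \ref{sec:ex} checks the normalization on the trefoil, and Section \ref{sec:rank} comments on higher rank.

\subsection*{Conventions}

We put $v=q^{1/2}$ and $[n]=(v^n-v^{-n})/(v-v^{-1})$. The simple roots satisfy $(\alpha_i,\alpha_i)=2$ and $(\alpha_1,\alpha_2)=-1$, and $\alpha_3=\alpha_1+\alpha_2$. For $\gamma=c_1\alpha_1+c_2\alpha_2$ we write
\[
|\gamma|=c_1+c_2,\qquad \xi^\gamma=x^{-c_1}y^{-c_2},
\]
and $Q_+$ is the set of $\gamma$ with $c_1,c_2\in\Z_{\ge0}$. The braid $\beta$ is a word of length $w$ in the positive generators $\sigma_1,\dots,\sigma_{s-1}$. Its permutation is an $s$-cycle, so every generator occurs and $g=(w-s+1)/2$ is a nonnegative integer. The Alexander polynomial is symmetric, with $\Delta_K(1)=1$.

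\section{Prerequisites}\label{sec:pre}

\subsection{Representations of \texorpdfstring{$U_q(\sl_3)$}{Uq(sl3)}}

We use the usual generators $E_i,F_i,K_i^{\pm1}$ ($i=1,2$), with $K_iE_jK_i^{-1}=v^{(\alpha_i,\alpha_j)}E_j$, $[E_i,F_i]=(K_i-K_i^{-1})/(v-v^{-1})$ and
\[
\Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\qquad \Delta(F_i)=F_i\otimes1+K_i^{-1}\otimes F_i.
\]
The ground field is $\Q(v,x^{1/2},y^{1/2})$. When we specialize to $x^{1/2}=v^n$, $y^{1/2}=v^m$, it is $\Q(v)$.

A \emph{color of weight $(x,y)$} is a graded module $V=\bigoplus_{\gamma\in Q_+}V_\gamma$ with finite-dimensional pieces, in which $V_0$ is spanned by a nonzero vector $\one$, the generators $E_i$ and $F_i$ have degrees $-\alpha_i$ and $\alpha_i$, and $K_i$ acts on $V_\gamma$ by $\xi^{-\alpha_i/2}v^{-(\alpha_i,\gamma)}$. A vector of degree $\gamma$ has \emph{depth} $|\gamma|$.

The irreducible module $V_{(n,m)}$ is a color of weight $(q^n,q^m)$. The Verma module $M$ is a color of weight $(x,y)$. It is free on $\one$ over the algebra $U^-$ generated by $F_1,F_2$, and it maps to every color of the same weight by $\one\mapsto\one$.

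Gruen's module $V_x^1$ is the color of weight $(x,1)$ with basis $|a_1,a_2\rangle$, $a_1\ge a_2\ge0$, of degree $a_1\alpha_1+a_2\alpha_2$, and action
\begin{equation}\label{eq:V1}
\begin{aligned}
E_1|a_1,a_2\rangle&=[a_1-a_2]\,|a_1-1,a_2\rangle,\quad& F_1|a_1,a_2\rangle&=\frac{x^{1/2}v^{-a_1}-x^{-1/2}v^{a_1}}{v-v^{-1}}\,|a_1+1,a_2\rangle,\\
E_2|a_1,a_2\rangle&=[a_2]\,|a_1,a_2-1\rangle,& F_2|a_1,a_2\rangle&=[a_1-a_2]\,|a_1,a_2+1\rangle.
\end{aligned}
\end{equation}
Exchanging the two simple roots and replacing $x$ by $y$ gives $V_y^2$. Thus $V_x^1\otimes V_y^2$ is a color of weight $(x,y)$.

\subsection{Quantum knot invariants}

The universal $R$-matrix has the form $v^{(\,\cdot\,,\,\cdot\,)}\sum_{\nu\in Q_+}\Theta_\nu$, where the first factor pairs the weights of the two tensor factors \cite[\S8.3]{CP}. Here $\Theta_0=1\otimes1$, and $\Theta_\nu$ is a $\Q(v)$-linear combination of tensor products of a word in the $E_i$ of degree $-\nu$ with a word in the $F_i$ of degree $\nu$. Normalized to fix $\one\otimes\one$, the resulting braiding of a color $V$ is the $U_q(\sl_3)$-linear map
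\[
\check R(a\otimes b)=\xi^{(\gamma+\gamma')/2}\sum_\nu v^{(\gamma-\nu,\gamma'+\nu)}\flip\,\Theta_\nu(a\otimes b),\qquad a\in V_\gamma,\ b\in V_{\gamma'}.
\]
We need nothing else about $\Theta_\nu$. Put $G(a\otimes b)=\xi^{\gamma'/2}a\otimes b$ and $S=G^{-1}\check RG$, so that
\begin{equation}\label{eq:S}
S(a\otimes b)=\xi^{\gamma'}\sum_\nu v^{(\gamma-\nu,\gamma'+\nu)}\flip\,\big(\xi^{\nu/2}\Theta_\nu\big)(a\otimes b).
\end{equation}
Conjugating $V^{\otimes s}$ by the diagonal operator $\xi^{\sum_k(k-1)\gamma_k/2}$, where $\gamma_k$ is the degree of the $k$-th factor, replaces $\check R$ by $S$ in every position. It does not change diagonal matrix entries. We therefore let $\sigma_k$ act by $S$ on the factors $k,k+1$.

Let $\beta'$ be the operator on $\one\otimes V^{\otimes(s-1)}$ given by $\beta$ followed by projecting the first factor to $V_0$. Let $Z_d(V)$ be its trace on the part of total depth $d$. The \emph{reduced quantum trace} is
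\begin{equation}\label{eq:Tr}
\widetilde{\mathrm{Tr}}^q_V(\beta)=(xy)^{-2g}\sum_{d\ge0}q^{-d}Z_d(V).
\end{equation}
This accounts for the pivot $K_1^2K_2^2=xy\,q^{-|\gamma|}$ on each of the $s-1$ closed strands and for the framing correction $(xy)^{-1}$ at each of the $w$ crossings. For $V=V_{(n,m)}$ the sum is finite, and it is the Reshetikhin--Turaev invariant $J_{n,m}(K;q)$ \cite{RT}.

\begin{lemma}\label{lem:color}
For every color $V$, we have $Z_d(V)=Z_d(M)$, where $M$ is the Verma module of the same weight.
\end{lemma}

\begin{proof}
Let $W\subset V$ be a graded submodule, and extend a homogeneous basis of $W$ to one of $V$. By \eqref{eq:S}, $S$ maps $W\otimes V$ into $V\otimes W$ and $V\otimes W$ into $W\otimes V$. So if a basis tensor has a nonzero diagonal entry under $\beta$, the set of positions where its factor lies in $W$ is stable under the permutation of $\beta$. This permutation is an $s$-cycle, so the set is empty or everything. Since the first factor is $\one$, we get $Z_d(V)=Z_d(W)$ if $\one\in W$, and $Z_d(V)=Z_d(V/W)$ otherwise. Apply this to the image and the kernel of $M\to V$.
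\end{proof}

\subsection{The Burau representation}

Let $B(\zeta)$ be the $s\times s$ Burau matrix of $\beta$, in which $\sigma_k$ acts on the coordinates $k,k+1$ by $\left(\begin{smallmatrix}1-\zeta&\zeta\\1&0\end{smallmatrix}\right)$. Deleting its first row and column gives $B'(\zeta)$. Burau's formula \cite{Bu}, in the normalization recalled in \cite[\S3.3]{ParkR}, is
\begin{equation}\label{eq:burau}
\det\big(1-B'(\zeta)\big)=\zeta^{g}\Delta_K(\zeta).
\end{equation}
Since $B(1)$ is the matrix of an $s$-cycle, $B'(1)$ is nilpotent.

\section{The large color \texorpdfstring{$R$}{R}-matrix}\label{sec:R}

\subsection{Convergence}

\begin{lemma}\label{lem:conv}
For $V=V_x^1\otimes V_y^2$ with its standard basis, every diagonal entry of $\beta'$ in depth $d$ lies in $\Q(v)[x^{-1},y^{-1}]$ and has no terms of total degree less than $d$ in $x^{-1},y^{-1}$.
\end{lemma}

\begin{proof}
Multiply the basis vector $|a_1,a_2\rangle$ of $V_x^1$ by $y^{-a_2/2}$, which leaves diagonal entries unchanged. On $V_x^1$ this multiplies $E_2$ by $y^{-1/2}$ and $F_2$ by $y^{1/2}$. By \eqref{eq:V1} and the coproduct, $E_1$, $E_2$, $x^{-1/2}F_1$ and $y^{-1/2}F_2$ now act on $V$ by matrices over $\Q(v)[x^{-1},y^{-1}]$. Hence so does $\xi^{\nu/2}\Theta_\nu$ on $V\otimes V$.

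A diagonal entry is a finite sum over labelings of the braid diagram by basis vectors that agree at the top and bottom. Define the \emph{cost} of a crossing to be the depth of its incoming right label. By \eqref{eq:S}, a crossing contributes a polynomial divisible by a monomial whose degree is its cost. It remains to show that the total cost is at least $d$.

Let $T_k$ be the total depth in the positions $k,\dots,s$, viewed as a function of the height around the closed braid, and put $T_{s+1}=0$. For $2\le k\le s$, it changes only at the crossings $\sigma_{k-1}$, and there is at least one of these. So it attains its maximum just below one of them, of cost $b_k$ say. At that height $T_k=b_k+T_{k+1}$, whence $\max T_k\le b_k+\max T_{k+1}$. Therefore $d\le\max T_2\le b_2+\dots+b_s$.
\end{proof}

\subsection{The braiding of the Verma module}

Identify $M$ with $U^-$, and put
\[
f_1=F_1,\qquad f_2=F_2,\qquad f_3=\frac{vf_1f_2-f_2f_1}{v-v^{-1}}.
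\]
The Serre relations read $f_3f_1=v^{-1}f_1f_3$ and $f_2f_3=v^{-1}f_3f_2$, and the monomials $f_1^af_3^cf_2^b$ form a basis of $U^-$. We identify them with the commutative monomials $z_1^az_3^cz_2^b$ and write $N_i=z_i\partial_i$. Induction gives $f_2f_1^a=v^af_1^af_2-(v^a-v^{-a})f_1^{a-1}f_3$, so left multiplication is
\begin{equation}\label{eq:left}
f_1=z_1,\qquad f_3=z_3v^{-N_1},\qquad f_2=z_2v^{N_1-N_3}-z_3z_1^{-1}\big(v^{N_1}-v^{-N_1}\big).
\end{equation}
Right multiplication is given by the same formulas with the indices $1$ and $2$ exchanged, because the anti-automorphism exchanging $f_1$ and $f_2$ fixes $f_3$. In particular, the $\Z[v^{\pm1}]$-span $A$ of the monomials is a ring.

Give $U^-\otimes U^-$ the product $(a\otimes b)(c\otimes e)=v^{(\deg b,\deg c)}ac\otimes be$, and write $f'=f\otimes1$ and $f''=1\otimes f$. Let $r\colon U^-\to U^-\otimes U^-$ be the algebra homomorphism with $r(f_i)=f_i'+f_i''$ for $i=1,2$ \cite[\S1.2]{Lu}. Expanding the definition of $f_3$ gives
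\begin{equation}\label{eq:r3}
r(f_3)=f_3'+f_3''+f_1'f_2''.
\end{equation}
Hence $r(A)\subset A\otimes A$. For monomials $f$ and $u$, the element $r(f)u''$ is $f\otimes u$ plus terms whose first factor has smaller depth. These elements therefore form a basis of $A\otimes A$, and the next lemma determines $S$.

\begin{lemma}\label{lem:key}
For homogeneous $f,u\in U^-$,
\begin{equation}\label{eq:key}
S\big(r(f)\,u''\big)=\xi^{\deg u}\,r(f)\,u'.
\end{equation}
\end{lemma}

\begin{proof}
We have $\Delta(F_i)(a\otimes b)=f_ia\otimes b+\xi^{\alpha_i/2}v^{(\alpha_i,\deg a)}a\otimes f_ib$. Conjugation by $G$ removes the factor $\xi^{\alpha_i/2}$, so $G^{-1}\Delta(F_i)G$ is left multiplication by $r(f_i)$. Since $\check R$ commutes with $\Delta(F_i)$, the map $S$ commutes with left multiplication by every $r(f)$. Finally, the $E_i$ kill $\one$, so \eqref{eq:S} gives $S(u'')=\xi^{\deg u}u'$.
\end{proof}

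\begin{lemma}\label{lem:int}
The trace $Z_d:=Z_d(M)$ lies in $\Z[q^{\pm1},x^{-1},y^{-1}]$. Its value at $x=q^n$, $y=q^m$ is $Z_d(V_{(n,m)})$.
\end{lemma}

\begin{proof}
By \eqref{eq:key}, the matrix of $S$ in the monomial basis has entries in $\Z[v^{\pm1},x^{-1},y^{-1}]$ and is compatible with specialization. In view of Lemma \ref{lem:color}, it remains to show that $Z_d$ is even in $v$.

With the twisted product, $M^{\otimes s}$ is the algebra with generators $f_i^{(k)}$ ($i=1,2$ and $1\le k\le s$), subject to the Serre relations for each $k$ and to $f_j^{(l)}f_i^{(k)}=v^{(\alpha_i,\alpha_j)}f_i^{(k)}f_j^{(l)}$ for $k<l$. Call a word odd if it has an odd number of pairs of letters in which a subscript $2$ precedes a subscript $1$. Let $\kappa$ replace $v$ by $-v$ in the coefficients and change the sign of odd words. It sends each relation, multiplied by words on either side, to plus or minus itself. So it defines a semilinear involution of $M^{\otimes s}$.

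When $f$ and $u$ are words, $r(f)u''$ and $r(f)u'$ are sums of words with one and the same sequence of subscripts. By \eqref{eq:key}, $\kappa$ therefore commutes with every $\sigma_k$. It also commutes with the projection defining $\beta'$, which deletes the words containing a superscript $1$. Hence it commutes with $\beta'$, and $Z_d$ is fixed by $v\mapsto-v$.
\end{proof}

\subsection{Expansion at \texorpdfstring{$q=1$}{q=1}}

Put $q=e^h$ and $\Lambda=\Q[x^{\pm1},y^{\pm1}]$. In the monomial basis, our operators on $M^{\otimes s}$ become power series in $h$ whose coefficients act on the polynomial ring $\cP_s$ over $\Lambda$ in the $3s$ variables $z_i^{(k)}$.

Recall that an operator $D$ has \emph{order at most $\ell$} if $D=\sum_{|\mu|\le\ell}c_\mu\partial^\mu$ with polynomial coefficients $c_\mu$. Equivalently, $[D,p]$ has order at most $\ell-1$ for all $p$ in some set of algebra generators. In particular, conjugation by an algebra automorphism preserves order. For $e=1,2$, let $\cO_e$ be the algebra of series $\sum_jh^jD_j$ in which $D_j$ has order at most $ej$.

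Let $\phi$ be the automorphism of $\cP_2$ that fixes
\begin{equation}\label{eq:fixed}
z_1'+z_1'',\qquad z_2'+z_2'',\qquad z_3'+z_3''+z_1'z_2''
\end{equation}
and sends $z_i''$ to $\xi^{\alpha_i}z_i'$ for $i=1,2,3$. It exists because the polynomials \eqref{eq:fixed} form a coordinate system together with either the $z_i''$ or the $z_i'$.

\begin{lemma}\label{lem:order}
We have $S=\phi D$ with $D\in\cO_2$ and $D\equiv1\pmod h$.
\end{lemma}

\begin{proof}
The operators $v^{\pm N_i}$ lie in $\cO_1$, and $z_1^{-1}N_1^\ell=\partial_1N_1^{\ell-1}$ has order $\ell$ for $\ell\ge1$. The twisting factors in the product of $U^-\otimes U^-$ are monomials in the $v^{\pm N_i}$. So by \eqref{eq:left}, left and right multiplication by $f_i'$ and $f_i''$ lie in $\cO_1$, and at $h=0$ they become multiplication by $z_i'$ and $z_i''$. By \eqref{eq:r3} and \eqref{eq:key}, $S$ becomes $\phi$ at $h=0$. Write $D=\phi^{-1}S=\sum_jh^jD_j$, so that $D_0=1$.

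By \eqref{eq:key}, $S$ commutes with left multiplication by $r(f_i)$, and it intertwines right multiplication by $f_i''$ with right multiplication by $\xi^{\alpha_i}f_i'$. This gives six identities $DY=\tilde YD$ with $Y,\tilde Y\in\cO_1$. In each of them $Y$ and $\tilde Y$ have the same constant term $p$, and $p$ runs through \eqref{eq:fixed} and the $z_i''$. The coefficient of $h^j$ reads
\[
[D_j,p]=\sum_{\ell=1}^j\big(\tilde Y_\ell D_{j-\ell}-D_{j-\ell}Y_\ell\big).
\]
By induction on $j$, the $\ell$-th term has order at most $\ell+2(j-\ell)\le2j-1$. The six polynomials $p$ generate $\cP_2$, so $D_j$ has order at most $2j$.
\end{proof}

To take traces of such operators, let $\cP$ be a polynomial ring over $\Lambda$ in finitely many variables $z_i$ of degrees $d_i\in\{1,2\}$. For a homogeneous operator $T$, put $\tau(T)=\sum_dt^d\tr(T|_{\cP_d})$ if $T$ preserves degree, and $\tau(T)=0$ otherwise. Here $\cP_d$ denotes the part of degree $d$. Extend $\tau$ linearly over $\Lambda[t]$.

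\begin{lemma}\label{lem:trace}
Let $\psi$ be a graded algebra endomorphism of $\cP$, and let $L_e$ be its linear part on the variables of degree $e$. Put $\delta=\det(1-tL_1)\det(1-t^2L_2)$. Then $\tau(\psi)=1/\delta$, and
\[
\delta^{|\mu|+1}\,\tau(c\,\psi\,\partial^\mu)\in\Lambda[t]
\]
for every $c\in\cP[t]$ and every multi-index $\mu$.
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the ideal generated by the variables. The map $\psi$ preserves the powers of $\mathfrak m$ and acts on their successive quotients by the symmetric powers of its linear part. So $\tau(\psi)=1/\delta$, by the identity $\sum_nt^n\tr\mathrm{Sym}^nL=1/\det(1-tL)$. Since $\tau(c\psi)=c(0)\tau(\psi)$, this settles the case $\mu=0$.

Let $\mu\ne0$. The constant term of $c$ contributes nothing, so assume $c\in\mathfrak m$. Let $I\subset\cP[t]$ be the ideal generated by the elements $z_i-t^{d_i}\psi(z_i)$. By Cramer's rule, $\det(1-tL_1)z_i\in I$ when $d_i=1$. When $d_i=2$, it shows that $\det(1-t^2L_2)z_i$ lies in the ideal generated by $I$ and the variables of degree $1$. Hence $\delta c\in I$.

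Cyclicity of the trace gives $\tau(z_iT)=t^{d_i}\tau(Tz_i)$. Also $\psi\partial^\mu z_i=\psi(z_i)\psi\partial^\mu+\mu_i\psi\partial^{\mu-e_i}$, where $e_i$ is the $i$-th unit multi-index. So for every $p\in\cP[t]$,
\[
\tau\big((z_i-t^{d_i}\psi(z_i))\,p\,\psi\,\partial^\mu\big)=\mu_i\,t^{d_i}\,\tau\big(p\,\psi\,\partial^{\mu-e_i}\big).
\]
Thus $\delta\,\tau(c\psi\partial^\mu)$ is a sum of traces of the same type with $|\mu|$ smaller by one, and we conclude by induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\emph{Convergence.} By Lemma \ref{lem:conv}, only finitely many basis states of $V_x^1\otimes V_y^2$ contribute to each monomial in $x^{-1},y^{-1}$ of the trace \eqref{eq:Tr}. By Lemmas \ref{lem:color} and \ref{lem:int}, the sum is
\[
F_K^{\sl_3}=(xy)^{-2g}\sum_{d\ge0}q^{-d}Z_d\in\Z[q^{\pm1}][[x^{-1},y^{-1}]],
\]
and $Z_d$ has no terms of degree less than $d$ in $x^{-1},y^{-1}$.

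\emph{A generating function.} The operator on $M^{\otimes s}$ that multiplies depth $d$ by $q^{-d}$ lies in $\cO_1$. By Lemma \ref{lem:order}, its product with $\beta$ is $\phi_\beta D$, where $\phi_\beta$ is the composite of the copies of $\phi$ along the braid, $D\in\cO_2$ and $D\equiv1\pmod h$.

To pass to $\beta'$, we restrict to the polynomial ring in the variables of the strands $2,\dots,s$, graded by depth, and set the variables of the first strand to zero in the output. This turns $\phi_\beta$ into a graded algebra endomorphism $\psi$. It turns $\phi_\beta D$ into a series with constant term $\psi$ whose coefficient of $h^j$ has the form $\sum_{|\mu|\le2j}c_\mu\psi\partial^\mu$. The linear part of $\phi$ is
\[
z_i'\mapsto(1-\xi^{\alpha_i})z_i'+z_i'',\qquad z_i''\mapsto\xi^{\alpha_i}z_i',
\]
so the linear part of $\psi$ is the direct sum of the three matrices $B'(\xi^{\alpha_i})$. Lemma \ref{lem:trace} now gives $C_j\in\Lambda[t]$, with $C_0=1$, such that
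\begin{equation}\label{eq:gen}
\sum_{d\ge0}t^dq^{-d}Z_d=\sum_{j\ge0}\frac{C_j(t)}{\delta(t)^{2j+1}}\,h^j,\qquad \delta(t)=\prod_{i=1}^3\det\big(1-t^{|\alpha_i|}B'(\xi^{\alpha_i})\big),
\end{equation}
in $\Lambda[[t,h]]$. By \eqref{eq:burau},
\[
\delta(1)=(xy)^{-2g}\Delta_K(x)\Delta_K(y)\Delta_K((xy)^{-1}).
\]
Define $P_j=j!\,(xy)^{4gj}C_j(1)$. Then $P_0=1$, and the right side of \eqref{eq:MMR} is $(xy)^{-2g}$ times the right side of \eqref{eq:gen} at $t=1$. We now set $t=1$ in two different rings.

\emph{Expansion at $x=y=\infty$.} The coefficient of $h^j$ on the left of \eqref{eq:gen} lies in $\Q[t][[x^{-1},y^{-1}]]$, by the degree bound on $Z_d$. Its product with $\delta(t)^{2j+1}$ equals $C_j(t)$ in this ring, where we may set $t=1$. The case $j=0$ shows that $\delta(1)$ is invertible in $\Q[[x^{-1},y^{-1}]]$. This proves \eqref{eq:MMR}, and its constant term in $h$ is \eqref{eq:limit}.

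\emph{Expansion at $x=y=1$.} Substitute $x=e^{nh}$ and $y=e^{mh}$ in \eqref{eq:gen}. By Lemma \ref{lem:int}, the left side becomes a polynomial in $t$, with value $(xy)^{2g}J_{n,m}(K;e^h)$ at $t=1$. Since $B'(1)$ is nilpotent, $\delta(t)\equiv1\pmod h$. So both sides lie in $\Q[t][[h]]$, and we may again set $t=1$. Thus the right side of \eqref{eq:MMR} specializes to $J_{n,m}(K;e^h)$.

\emph{Invariance.} Write the right side of \eqref{eq:MMR} as $\sum_j\Phi_j(x,y)h^j$. The rational function $\Phi_j$ is regular at $(1,1)$. Let $\Phi_{j,\ell}(a,b)$ be the homogeneous part of degree $\ell$ in the Taylor series of $\Phi_j(e^a,e^b)$. The coefficient of $h^k$ in $J_{n,m}(K;e^h)$ is then
\begin{equation}\label{eq:coeff}
\sum_{\ell=0}^k\Phi_{k-\ell,\ell}(n,m).
\end{equation}
This polynomial, and hence each of its homogeneous parts, is determined by its values at integers $n,m\ge0$. So the $\Phi_j$ depend only on $K$. A Laurent polynomial in $q$ is determined by its expansion at $q=e^h$, so by \eqref{eq:MMR} the same holds for $F_K^{\sl_3}$. \qed

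\begin{remark}\label{rem:weyl}
The invariant $J_{n,m}(K;e^h)$ is the eigenvalue on $V_{(n,m)}$ of a central element of $U_h(\sl_3)$, the universal invariant of $K$ \cite{Ha}. By the Harish-Chandra symmetry of central characters, the polynomials \eqref{eq:coeff} are invariant under $(n,m)\mapsto(-m-2,-n-2)$. They determine the right side of \eqref{eq:MMR}, which is therefore invariant under $(x,y)\mapsto(q^{-2}y^{-1},q^{-2}x^{-1})$. Its expansion at $x=y=0$ is thus
\[
F_K^{\sl_3}(q^{-2}y^{-1},q^{-2}x^{-1},q)\in\Z[q^{\pm1}][[x,y]].
\]
\end{remark}

\section{Example}\label{sec:ex}

Take the trefoil $\beta=\sigma_1^3$, and write $X=x^{-1}$, $Y=y^{-1}$. Let $\varepsilon$ be the projection of $M$ to depth zero. Identity \eqref{eq:key} gives $(\varepsilon\otimes1)S=1\otimes\varepsilon$, so $\beta'(u)=\xi^{\deg u}(1\otimes\varepsilon)S(u')$. Up to exchanging the indices, the expansions needed in depths one and two are
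\begin{gather*}
f_1'=r(f_1)-f_1'',\qquad (f_1^2)'=r(f_1^2)-(1+q)\,r(f_1)f_1''+q\,(f_1^2)'',\\
(f_1f_2)'=r(f_1f_2)-r(f_1)f_2''-v^{-1}r(f_2)f_1''+v^{-1}(f_2f_1)''.
\end{gather*}
Applying \eqref{eq:key}, we find
\begin{align*}
Z_1&=X(1-X)+Y(1-Y),\\
Z_2&=X^2(1-X)(1-qX)+Y^2(1-Y)(1-qY)+XY(2-X-Y).
\end{align*}
Hence
\[
F_{3_1}^{\sl_3}=X^2Y^2\Big(1+\frac{X+Y}{q}+\frac{(1-q)(X^2+Y^2)+2XY}{q^2}+\cdots\Big),
\]
in agreement with \cite[\S4.1]{GS}.

\section{Remarks on higher rank}\label{sec:rank}

The proofs of Lemmas \ref{lem:color} and \ref{lem:key} do not depend on the rank. In particular, the tensor product of $N-1$ modules proposed for $\sl_N$ in \cite[\S5]{GS} can be replaced by a single Verma module. The counting in Lemma \ref{lem:conv} is also independent of the rank, and Lemma \ref{lem:trace} extends to variables of any positive degrees by applying Cramer's rule one degree at a time. The main input specific to $\sl_3$ is the pair of formulas \eqref{eq:left} and \eqref{eq:r3}. An extension to $\sl_N$ would need their analogues for a Poincar\'e--Birkhoff--Witt basis of $U^-$, which we do not work out here.

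\end{document}
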